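\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sm}{\mathsf m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dt}{{\det}_2}
\newcommand{\dtp}{{\det}'_2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}}

\begin{document}
\title{The classical microcanonical ensemble in the Vlasov limit:
entropy to order one and convergence of the ensemble measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
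\maketitle

\begin{abstract}
\noindent
Kiessling proved that the entropy of the unregularized microcanonical ensemble of $N$ particles
in a bounded domain, at energy $N^2\ve$, is $-N\ln N+Ns(\ve)+o(N)$, and that the limit points of
its marginals are mixtures of product states. We show that the remainder is $O(\ln N)$ for every
square integrable pair interaction that is bounded below, or has at worst logarithmic attractive
singularities. If the sections of the pair potential are also uniformly integrable, the
remainder equals $(a-2)\ln N+b\ln\ln N+c+o(1)$ with $a$ rational and $b$ an integer, and the whole
sequence of marginals converges in total variation. These results hold at every energy above the
ground state energy, with no assumption of continuity, convexity, uniqueness or nondegeneracy.
Counterexamples show that $L^2$ cannot be replaced by $L^p$ with $p<2$, nor uniform integrability
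by boundedness in $L^1$.
\end{abstract}

\section{Introduction}

In \cite{Kie09} Kiessling evaluated Boltzmann's ergodic ensemble in the Vlasov limit without
smoothing its Dirac measure. For lower semi-continuous, locally square integrable pair
interactions he obtained the entropy up to $o(N)$, and he showed that every weak limit point of
the marginals is a superposition of products of minimizers of Boltzmann's $H$ function. He
conjectured that the remainder is $O(\ln N)$ and that the whole sequence of measures converges,
and he asked for the weights in the superposition \cite[Sects.~4, 7.2, 7.3]{Kie09}.
These questions belong together. Coexisting phases have equal entropies to order $N$, so their
weights are decided by the remainder, which a large deviation principle does not see.

The closest results of the required precision concern the canonical ensemble. For regular
interactions they go back to Kusuoka and Tamura \cite{KuTa84}, Bolthausen \cite{Bol87}, and Ben
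Arous and Brunaud \cite{BAB90}. There nondegenerate optimizers produce determinants, and degenerate
ones lead to finite-dimensional Laplace integrals. Singular interactions were treated recently.
Duerinckx and Jabin \cite{DuJa26} obtained the determinant limit for square integrable
interactions on the torus at high temperature. Wang and Zhao \cite{WaZh26} and Delgadino, Gvalani
and Rosenzweig \cite{DGR26a} obtained it at all temperatures for repulsive logarithmic and Riesz
interactions in the square integrable range. For the attractive logarithmic gas below its
transition see \cite{DGR26a,DGR26b}. These theorems on singular interactions all describe a
single nondegenerate equilibrium.

Here we treat the microcanonical ensemble proper, for measurable kernels of either sign and an
arbitrary set of optimizers. We prove the first conjecture for square integrable kernels. We prove
the second when the integrability is uniform in the position of one particle, as it is for the
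Coulomb and mollified Newton interactions of \cite{Kie09}, and we identify the weights. We also show
that both conjectures are false if the hypotheses of \cite{Kie09} are read literally.

Section 2 fixes the notation and section 3 explains the method. The theorems are stated in section
4 and proved in section 5. Section 6 draws two consequences and section 7 lists what remains open.
The counterexamples are constructed in two appendices.

\section{A short account of the ergodic ensemble}

Let $\Lambda\subset\R^3$ be a bounded domain and $\lambda$ its normalized Lebesgue measure. We
write $\ip\cdot\cdot$ and $\|\cdot\|$ for the $L^2$ pairing and norm with respect to $\lambda$ or
$\lambda^{\otimes2}$. A \emph{density} is a probability density with respect to $\lambda$. Kernels
are identified with their integral operators. For a kernel $G$ and a function $\chi$ put
\[
u[G]=\frac1{N^2}\sum_{i<j}G(q_i,q_j),\qquad \bar\chi=\frac1N\sum_i\chi(q_i),
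\qquad\text{and let }\kappa=\frac32 .
\]
With the momenta rescaled as in \cite{Kie09}, the Hamiltonian is
$H=\frac N2\sum_i|p_i|^2+N^2u[U]$, where the symmetric kernel $U$ includes any external potential.
The ergodic ensemble $\mu_N$ is the probability measure proportional to
$\delta(N^2\ve-H)\dd^{3N}p\dd^{3N}q$. Its $n$-particle marginal is ${}^n\mu_N$, and its entropy is
\[
S_N=\ln\frac1{N!}\int\delta(N^2\ve-H)\dd^{3N}p\dd^{3N}q .
\]
Given the positions, the momenta are uniform on the sphere of radius $\sqrt{2N(\ve-u[U])}$ in
$\R^{3N}$. The positions have law $Z_N^{-1}w_N\lambda^{\otimes N}$, where
\[
w_N=(\ve-u[U])_+^{\kappa N-1},\qquad Z_N=\int w_N\dd\lambda^{\otimes N}.
\]
The momentum integration gives
$e^{S_N}=(2\pi N)^{\kappa N}|\Lambda|^NZ_N/(N^2N!\,\Gamma(\kappa N))$. By Stirling's formula,
\begin{equation}\label{stirling}
S_N=-N\ln N+Ns_0-2\ln N+\ln\frac{\sqrt\kappa}{2\pi}+\ln Z_N+o(1),
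\end{equation}
where $s_0=\ln\big(e|\Lambda|(4\pi e/3)^{3/2}\big)$.

For a density $\rho$ define
\[
E(\rho)=\tfrac12\ip\rho{U\rho},\qquad D(\rho)=\int\rho\ln\rho\dd\lambda,\qquad
\cS(\rho)=\kappa\ln(\ve-E(\rho))-D(\rho),
\]
with $\cS=-\infty$ if $D=\infty$ or $E\ge\ve$. Let $\ve_g$ be the infimum of $E$ over bounded
densities. We always take $\ve>\ve_g$; under our hypotheses, truncating $\rho$ shows that otherwise
$\cS\equiv-\infty$. Put $\sigma=\sup\cS$ and $s(\ve)=s_0+\sigma$, and let $\cM$ be the set of
maximizers. Finally, set
\[
\beta=\beta(\rho)=\frac\kappa{\ve-E(\rho)},\qquad
f_\rho(p,q)=\Big(\frac\beta{2\pi}\Big)^{3/2}e^{-\beta|p|^2/2}\,\frac{\rho(q)}{|\Lambda|}.
\]
A Maxwellian maximizes entropy at given spatial density and kinetic energy. Hence $-s(\ve)$ is the
minimum of $\iint f\ln(f/e)$ at energy $\ve$, and the minimizers are the $f_\rho$ with
$\rho\in\cM$. These are the objects of \cite[Thms.~2, 3]{Kie09}.

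\section{Heuristic considerations on the remainder}

Let $L^2_0(\rho)$ be the space of mean zero functions in $L^2(\rho\lambda)$. Along $\rho(1+tg)$ the
second variation of $-\cS$ is the quadratic form of $1+K_\rho$, where $K_\rho$ is the self-adjoint
Hilbert--Schmidt operator on $L^2_0(\rho)$ with quadratic form
\begin{equation}\label{K}
g\mapsto\beta\ip{\rho g}{U(\rho g)}+\frac{\beta^2}\kappa\ip{U\rho}{\rho g}^2 .
\end{equation}
If $1+K_\rho$ is strictly positive, one expects Gaussian fluctuations around $\rho$ to contribute
the factor $\dt(1+K_\rho)^{-1/2}$ to $Z_N$. Here $\dt(1+K)=\prod_j(1+k_j)e^{-k_j}$, where the $k_j$
are the eigenvalues of $K$.

In general there are many maximizers, and $1+K_\rho$ has a kernel. But $U$ is compact, so finitely
many observables $\psi=(\psi_1,\dots,\psi_m)$ should distinguish all maximizers and detect all
null directions. We therefore write
\begin{equation}\label{pin}
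Z_N=\Big(\frac N{2\pi}\Big)^{m/2}\int_{\R^m}Z_N(y)\dd y,\qquad
Z_N(y)=\int w_N\,e^{-N|\bar\psi-y|^2/2}\dd\lambda^{\otimes N}.
\end{equation}
Such a quadratic penalty is familiar from the Gaussian ensemble \cite{CETT05}. The \emph{pinned}
system with partition function $Z_N(y)$ has the variational problem
\[
F(y)=\sup_\rho\cS_y(\rho),\qquad \cS_y(\rho)=\cS(\rho)-\tfrac12|\ip\psi\rho-y|^2 .
\]
For the relevant $y$ it has a single nondegenerate maximizer, so $Z_N(y)e^{-NF(y)}$ should
converge. What remains is a finite-dimensional Laplace integral. Since the energy is quadratic in
$\rho$, its phase $F$ can be analytic however rough $U$ is. Resolution of singularities then
controls every degeneracy, as in Watanabe's treatment of singular statistical models \cite{Wat09}.

\section{The Vlasov limit beyond leading order}

Our hypotheses are the following, with $U_\pm=\max(\pm U,0)$.
\begin{itemize}
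\item[(A1)] \emph{Square integrability:} $U$ is symmetric and $U\in L^2(\Lambda\times\Lambda)$.
\item[(A2)] \emph{At most logarithmic attraction:}
$\sup_q\int e^{\gamma U_-(q,\cdot)}\dd\lambda\le C_0<\infty$ for some $\gamma>0$.
\item[(A3)] \emph{Uniformity:} $U(q,q')=W(q,q')+V(q)+V(q')$, where the family
$\{W(q,\cdot):q\in\Lambda\}$ is uniformly integrable.
\end{itemize}
Hypothesis (A2) holds whenever $U$ is bounded below, as it is in \cite{Kie09}. It also admits the
attractive logarithmic singularities left open in \cite[Sect.~7.6]{Kie09}, whereas attractive power
law singularities make $Z_N$ infinite for large $N$. Hypothesis (A3) holds if
$\sup_q\|W(q,\cdot)\|_{L^p}<\infty$ for some $p>1$. Thus all three hypotheses hold when $V\in L^2$
is bounded below and $W$ is a sum of a bounded symmetric kernel, any multiple of $\ln|q-q'|$, and
a nonnegative multiple of $|q-q'|^{-\alpha}$ with $0<\alpha<3/2$.

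\begin{theorem}\label{t1}
Assume (A1), (A2) and $\ve>\ve_g$. Then $\cM$ is a nonempty compact subset of $L^2$, and for some
$C$ and all large $N$,
\[
-2\ln N-C\le S_N+N\ln N-Ns(\ve)\le C\ln N .
\]
There are probability measures $\nu_N$ on $\cM$ such that
${}^n\mu_N-\int f_\rho^{\otimes n}\,\nu_N(\mathrm d\rho)\to0$ in total variation for each $n$.
\end{theorem}

Our main result is the next theorem.

\begin{theorem}\label{t2}
Assume (A1)--(A3). For every $\ve>\ve_g$ there are a rational $a\ge0$, an integer $b\ge0$ and a
real $c$ such that
\begin{equation}\label{main}
S_N=-N\ln N+Ns(\ve)+(a-2)\ln N+b\ln\ln N+c+o(1).
\end{equation}
Moreover, there is a probability measure $\nu$ on $\cM$ such that for each $n$, along the whole
sequence,
\[
{}^n\mu_N\longrightarrow\int_\cM f_\rho^{\otimes n}\,\nu(\mathrm d\rho)
\quad\text{in total variation}.
\]
\end{theorem}

The term $\ln\ln N$ does occur; see the end of Appendix A. The measure $\nu$ is given in general by
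\eqref{nu} below. It becomes explicit for nondegenerate coexisting phases and for nondegenerate
orbits of a broken symmetry. Let $\dtp$ denote $\dt$ with the vanishing factors omitted, and put
\[
A_0(\rho)=\beta\exp\Big(\beta E(\rho)-\frac{\beta^2}3\Var_\rho(U\rho)\Big)\,\dtp(1+K_\rho)^{-1/2}.
\]

\begin{theorem}\label{t3}
In Theorem \ref{t2}, suppose that $\cM$ is a finite disjoint union of compact $C^1$ submanifolds
of $L^2$ without boundary, points being allowed. Suppose that $\dim\ker(1+K_\rho)$ always equals the
dimension of the manifold through $\rho$. Let $\cM_d$ be the union of those of the largest
dimension $d$, and let $\mathrm{vol}$ be the volume for the metric $h\mapsto\int h^2/\rho\dd\lambda$
(counting measure if $d=0$). Then
\[
a=\frac d2,\qquad b=0,\qquad
e^c=\frac{(2\pi e)^{-d/2}}{\pi\sqrt6}\int_{\cM_d}A_0\dd\mathrm{vol},
\]
and $\nu$ is proportional to $A_0\,\mathrm{vol}$ on $\cM_d$.
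\end{theorem}

The hypotheses (H1)--(H5) of \cite{Kie09} require $U$ to be symmetric and lower semi-continuous
on $\overline\Lambda^2$, close to its minimum on sets of positive measure, and infinite outside
$\overline\Lambda^2$. They also require each single section $U(q,\cdot)$ to be square integrable near
$q$. This last condition is introduced there in order to apply Chebyshev's inequality, which calls
for (A1). The distinctions between these forms of integrability matter.

\begin{theorem}\label{t4}
On $\Lambda=(0,1)^3$ there are kernels $U\ge0$ satisfying (H1)--(H5), and energies $\ve>\ve_g$, of
each of the following kinds.
\begin{itemize}
\item[(i)] $U\in L^2(\Lambda^2)$ and $\sup_q\|U(q,\cdot)\|_{L^1}<\infty$, but ${}^1\mu_N$ has no
weak limit.
\item[(ii)] $\sup_q\|U(q,\cdot)\|_{L^p}<\infty$ for all $p<2$, but ${}^1\mu_N$ has no weak limit and
$S_N+N\ln N-Ns(\ve)$ is not $O(\ln N)$.
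\end{itemize}
\end{theorem}

\section{Proofs}

We assume (A1), (A2) and $\ve>\ve_g$ throughout this section. Positive constants $c,C$ in
estimates do not depend on $N$, which is always large.

\subsection{The variational problem}

For now $\psi:\Lambda\to\R^m$ is any bounded function, possibly zero.

\begin{lemma}\label{var}
(a) The superlevel sets of $\cS_y$ are weakly compact in $L^1$, and $F(y)$ is finite and attained.

(b) If $\rho$ is a maximizer and $\ell=(\ip\psi\rho-y)\cdot\psi$, then
\begin{equation}\label{EL}
\rho=z^{-1}e^{-\beta U\rho-\ell}.
\end{equation}
The quantities $\rho$, $U_-\rho$, $\beta$, $1/\beta$, $1/z$ are bounded above in terms of
$\gamma,C_0$ and upper bounds for $|\ve|$, $-\cS(\rho)$, $\|\ell\|_\infty$.

(c) Let $U_j\to U$ in $L^2$ with fixed constants in (A2), and let $\ve_j\to\ve$, $y_j\to y$.
Corresponding maximizers $\rho_j$ eventually obey the bounds in (b) uniformly, and a subsequence
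converges in $L^2$ to a maximizer of $\cS_y$.
\end{lemma}

\begin{proof}
(a) The entropy inequality and (A2) give $U_-\rho\le(D(\rho)+\ln C_0)/\gamma$. Hence
$\cS\le\kappa\ln(C+CD)-D$. On a superlevel set we therefore have $D\le C$ and
$C^{-1}\le\ve-E\le C$. The set $\{D\le C\}$ is uniformly integrable and weakly compact. On it $D$
is weakly lower semi-continuous, and the energy of a bounded kernel is weakly continuous. Also,
\[
\ip\rho{(U_--R)_+\rho}\le L\sup_q\int(U_--R)_+(q,\cdot)\dd\lambda
+\|U_-\rho\|_\infty\int_{\rho>L}\rho\dd\lambda
\]
is uniformly small when first $L$ and then $R$ is large. So the energy of $\min(U,M)$ is
continuous for each $M$, and $E$ is lower semi-continuous. This proves (a).

(b) Variations $\rho(1+tg)$ with bounded $g$ give \eqref{EL} on $\{\rho>0\}$, with
$-\ln z=D+2\beta E+\ip\ell\rho\le C$. The bounds follow. If $\{\rho=0\}$ had positive measure,
passing to $(1-t)\rho+t$ would lower $D$ by at least $ct\ln(1/t)-Ct$ and change the other terms by
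$O(t)$, which contradicts maximality.

(c) Testing with a maximizer of the limit problem shows that the lower limit of the maxima is at
least $F(y)$. This gives the uniform bounds. Along a subsequence $\rho_j\rightharpoonup\rho$ in
$L^2$, so $U_j\rho_j\to U\rho$ in $L^2$. By \eqref{EL}, $\rho_j\to\rho$ strongly and boundedly.
Hence $\cS_y(\rho)\ge F(y)$.
\end{proof}

We need a globally Lipschitz version of \eqref{EL}. Fix a large $R$. Let $\beta_R(u)$ be $\kappa$
divided by the point of $[1/R,R]$ nearest to $\ve-u$. For $\phi\in L^2$, $u\in\R$, and $\tau$ in a
fixed bounded subset of $\R^m$, define
\[
\Gamma(\phi,u,\tau)=\frac\omega{\max(\int\omega\dd\lambda,\;e^{-R^3})},\qquad
\omega=\exp\big(-\beta_R(u)\max(\phi,-R)-\tau\cdot\psi\big).
\]
The function $e^{-\beta x}$ and its first derivatives are bounded for $x\ge-R$ and
$\kappa/R\le\beta\le\kappa R$. So $\Gamma$ is bounded in $L^\infty$ and Lipschitz into $L^2$. For $R$
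large, the maximizers in Lemma \ref{var} satisfy $\rho=\Gamma(U\rho,E(\rho),\ip\psi\rho-y)$, with
all cutoffs strictly inactive.

Define $B_\rho:L^2_0(\rho)\to\R^m$ by $B_\rho g=\ip\psi{\rho g}$, and put
$\Psi_\rho=B_\rho^*B_\rho$. Let $\chi_1,\chi_2,\dots$ be an orthonormal basis of $L^2(\lambda)$
consisting of bounded functions.

\begin{lemma}\label{psi}
The set $\cM$ is compact in $L^2$. There is a bounded $\psi$ such that $\rho\mapsto\ip\psi\rho$ is
injective on $\cM$ and $1+K_\rho+\Psi_\rho$ is positive and invertible for every $\rho\in\cM$.
\end{lemma}

\begin{proof}
The second variation shows that $1+K_\rho\ge0$ on $\cM$. We claim that
\begin{equation}\label{cone}
\|h\|\le C\|Uh\|
\end{equation}
if $h=\rho-\rho'$ with $\rho,\rho'\in\cM$, or if $h=\rho g$ with $\rho\in\cM$ and $g=-K_\rho g$.
In the first case use the Lipschitz property of $\Gamma$ and
$E(\rho)-E(\rho')=\frac12\ip{\rho+\rho'}{Uh}$. In the second case $-g$ equals
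$\beta Uh+\kappa^{-1}\beta^2\ip\rho{Uh}U\rho$ minus its $\rho$-mean, and the claim is immediate.

As $U$ is compact and $\cM$ is closed and bounded, \eqref{cone} shows that $\cM$ is compact. Take
$\psi=(\chi_1,\dots,\chi_m)$ with $m$ so large that $\ip\psi h=0$ implies $\|Uh\|\le\|h\|/(2C)$.
Then $\ip\psi h\ne0$ for every nonzero $h$ of either kind. This gives the remaining assertions.
\end{proof}

We fix such a $\psi$; further bounded components may be added freely. Let
$Y=\{\ip\psi\rho:\rho\in\cM\}$. The function $F$ is continuous, equals $\sigma$ exactly on $Y$, and
satisfies
\begin{equation}\label{Fb}
\sigma-\tfrac12\dist(y,Y)^2\le F(y)\le\sigma-\tfrac12(|y|-\|\psi\|_\infty)_+^2 .
\end{equation}
For $y\in Y$ the maximizer of $\cS_y$ is unique and lies in $\cM$.

\subsection{Estimates on the exponential scale}

For a set $J$ of indices, let $\phi_J$, $u_J$, $t_J$ be the sums
\[
\phi=\frac1N\sum_jU(\cdot,q_j),\qquad u=u[U],\qquad \bar\psi
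\]
with all terms involving an index in $J$ deleted. Call a family of events in $\Lambda^N$, indexed
by $R$, \emph{negligible} if for every $K$ and all sufficiently large $R$ their
$\lambda^{\otimes N}$-measure is at most $e^{-KN}$ for large $N$.

\begin{lemma}\label{rough}
We have $\int w_N^2\dd\lambda^{\otimes N}\le C^N$, and the following events are negligible:
\begin{itemize}
\item[(a)] $u[U_-]>R$, or $\phi_1(q_1)<-R$, or
$\int_{\phi_1<-R}e^{\kappa R|\phi_1|}\dd\lambda>e^{-N}$;
\item[(b)] $u[(U_--R)_+]>\delta$, for any fixed $\delta>0$;
\item[(c)] $u<\ve$ and $\lambda\{\phi_1\le R\}<1/R$.
\end{itemize}
The estimates depend on $U$ only through $\gamma$, $C_0$ and a bound on $\|U\|$.
\end{lemma}

\begin{proof}
By convexity, $e^{2\gamma Nu[U_-]}\le\frac1N\sum_i\prod_{j\ne i}e^{\gamma U_-(q_i,q_j)}$, whose
integral is at most $C_0^N$. Since $w_N\le C^Ne^{\gamma Nu[U_-]}$, this proves the first assertion
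and handles the first event in (a). For $\zeta=\frac1N\sum_{j\in J}U_-(\cdot,q_j)$, $L>0$ and
$0\le t\le\gamma N$, (A2) gives
\begin{equation}\label{tail}
\int\Big(\int_{\zeta>L}e^{t\zeta}\dd\lambda\Big)\dd\lambda^{\otimes N}\le C_0^Ne^{-(\gamma N-t)L}.
\end{equation}
The rest of (a) follows with $L=R$ and $t=0$ or $t=\kappa R$.

(b) Put $G=(U_--R)_+$ and $\zeta'=\frac1N\sum_{j\in J}G(\cdot,q_j)\le\zeta$. If $u[G]>\delta$,
averaging over the $2^N$ sets $J$ shows that $\frac1N\sum_{i\notin J}\zeta'(q_i)>\delta/2$ for one
of them. Fix $J$. Given $(q_j)_{j\in J}$, this event has probability at most
$e^{-tN\delta/2}(\int e^{t\zeta'}\dd\lambda)^N$. Outside an event whose measure is bounded by the
right side of \eqref{tail},
\[
\int e^{t\zeta'}\dd\lambda\le2+te^{tL}\int\zeta'\dd\lambda\le2+te^{tL}C_0e^{-\gamma R}/\gamma .
\]
Choose $t$ large, then $L$ large, and then $R$ so large that this is at most $3$.

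(c) By (a) we may assume $u[U_+]\le R_1$ with $R_1$ large. Let
$J=\{j:\int U_+(\cdot,q_j)\dd\lambda>M\}$. The event $|J|>N/2$ has measure at most
$2^N(\|U\|/M)^{N/2}$, so for large $M$ we may exclude it. Put
$O=\{\frac1N\sum_{j\in J}U_+(\cdot,q_j)\le4R_1\}\subset\Lambda$. Since $u[U_+]\le R_1$, at least
$N/4$ particles with indices outside $J$ lie in $O$. By a union bound over $J$ and over these
indices, the case $\lambda(O)<\delta$ has measure at most $4^N\delta^{N/4}$. For small $\delta$ we
exclude it too. The function $\frac1N\sum_{j\notin J}U_+(\cdot,q_j)$ has integral at most $M$. Hence
$\phi_1\le4R_1+2M/\delta$ on a set of measure at least $\delta/2$.
\end{proof}

We use the following consequence of the theorem of Eichelsbacher and Schmock \cite{EiSc02}. If a
symmetric kernel $G$ and a function $\chi:\Lambda\to\R^l$ are bounded and measurable, then under
$\lambda^{\otimes N}$ the vector $(u[G],\bar\chi)$ obeys a large deviation principle at speed $N$.
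Its rate at a point is the infimum of $D(\rho)$ over the densities for which
$(\frac12\ip\rho{G\rho},\ip\chi\rho)$ equals that point.

\begin{lemma}\label{ld}
Let $\psi,\chi$ be any bounded functions, $\mathcal C\subset\R^l$ closed, and $y_N\to y$. Then
$\frac1N\ln Z_N(y_N)\to F(y)$, and
\[
\limsup\frac1N\ln\int_{\bar\chi\in\mathcal C}w_Ne^{-N|\bar\psi-y_N|^2/2}\dd\lambda^{\otimes N}
\le\sup\{\cS_y(\rho):\ip\chi\rho\in\mathcal C\}.
\]
\end{lemma}

\begin{proof}
Let $G$ be $U$ truncated at $\pm R$. Outside the event of Lemma \ref{rough}(b) we have
$u\ge u[G]-\delta$. By Cauchy--Schwarz that event contributes at most $C^Ne^{-KN/2}$. Varadhan's
upper bound controls the rest by the stated supremum, with $\ve+\delta$ and $\min(U,R)\le G$ in
place of $\ve$ and $U$. As $R\uparrow\infty$ and $\delta\downarrow0$ these functionals decrease to
$\cS_y$. Their superlevel sets are compact, so the suprema converge. For the lower bound on
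$Z_N(y_N)$, change measure to $\rho^{\otimes N}$ with $\rho$ a maximizer, and apply the law of large
numbers to $u$, $\bar\psi$ and $\overline{\ln\rho}$.
\end{proof}

\subsection{The pinned ensemble}

Let $\mu_{N,y}$ be $\mu_N$ multiplied by $e^{-N|\bar\psi-y|^2/2}$ and normalized. For
$\rho\in\cM$ put
\[
A(\rho)=\frac\beta\kappa\exp\Big(\beta E(\rho)-\frac{\beta^2}{2\kappa}\Var_\rho(U\rho)
-\frac12\tr\Psi_\rho\Big)\dt(1+K_\rho+\Psi_\rho)^{-1/2}\in(0,\infty).
\]

\begin{proposition}\label{key}
Let $\rho_*\in\cM$ and $y_N\to\ip\psi{\rho_*}$. Then $e^{-NF(y_N)}Z_N(y_N)\to A(\rho_*)$, and
${}^n\mu_{N,y_N}\to f_{\rho_*}^{\otimes n}$ in total variation for each $n$.
\end{proposition}

The main point is a bound, uniform in $N$, on the entropy of the pinned measure relative to a
product measure. It comes from an approximate mean field equation, which we derive by resampling
one particle, in the spirit of Chatterjee \cite{Cha07}.

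\begin{proof}
\emph{Step 1: Truncation.} Write $U_*$ for the given kernel. For the rest of this proof let $U$ be
its truncation at $\pm N^3$, and write $y=y_N$. Where $u[(U_*)_-]\le R$, the two weights $w_N$
coincide: no pair energy is below $-N^3$, and both weights vanish if one exceeds $N^3$. By Lemmas
\ref{rough} and \ref{ld}, truncation therefore changes $Z_N(y)$ by a factor $1+O(e^{-N})$, and
$\mu_{N,y}$ by $O(e^{-N})$ in total variation. By Lemma \ref{var} it changes $F(y)$ by
$O(\|U-U_*\|_{L^1})=O(N^{-3})$. So we may work with $U$.

Let $\rho$ maximize $\cS_y$ for this kernel. By Lemma \ref{var}(c), $\rho\to\rho_*$ boundedly and
in $L^2$. Let $P$ be the pinned law of the positions and $\Ex$ its expectation.

\step{Step 2: The conditional law of one particle.} Put $r_J=\Gamma(\phi_J,u_J,t_J-y)$ and
$r=r_\emptyset$. Consider the event, determined by $q_2,\dots,q_N$, that
\[
\frac1R\le\ve-u_1\le R,\qquad\lambda\{\phi_1\le R\}\ge\frac1R,\qquad
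\int_{\phi_1<-R}e^{\kappa R|\phi_1|}\dd\lambda\le e^{-N}.
\]
For a large fixed $R$ its complement has $P$-probability $O(e^{-N})$. This follows from
$Z_N(y)\ge e^{-CN}$, Lemma \ref{rough} and Cauchy--Schwarz, together with one observation: if
$\ve-u_1<1/R$ and $\phi_1(q_1)\ge-R$, then $w_N\le(2/R)^{\kappa N-1}$.

On this event the conditional density of $q_1$ is proportional to
\[
\Big(1-\frac{\phi_1}{N(\ve-u_1)}\Big)_+^{\kappa N-1}
\exp\Big(-(t_1-y)\cdot\psi-\frac{|\psi|^2}{2N}\Big).
\]
Compare this with the function $\omega$ that defines $r_1$. On $\{\phi_1\ge-R\}$ they differ by
$O(1/N)$, because $(1-x/k)_+^{k-1}=e^{-x}+O(1/k)$ uniformly for $x$ bounded below. On
$\{\phi_1<-R\}$ both have integral $O(e^{-N})$. Moreover
$\int\omega\dd\lambda\ge R^{-1}e^{-\kappa R^2-C}>e^{-R^3}$. So for every bounded function $f$ on
$\Lambda$, which may also depend on $q_2,\dots,q_N$,
\begin{equation}\label{cond}
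\big|\Ex f(q_1)-\Ex\ip f{r_1}\big|\le\frac CN\,\Ex\|f\|_{L^1}+Ce^{-N}\sup|f| .
\end{equation}
We apply this only to $f$ bounded by a fixed power of $N$. Since $r_1\le C$, we then also have
\begin{equation}\label{dom}
\Ex|f(q_1)|\le C\,\Ex\|f\|_{L^1}+e^{-N/2}.
\end{equation}

\step{Step 3: The approximate mean field equation.} By \eqref{dom}, $\Ex\|U(\cdot,q_1)\|^2\le C$,
and then $\Ex U(q_1,q_2)^2\le C$. Since $\Gamma$ is Lipschitz,
\begin{equation}\label{loo}
\Ex\|r-r_1\|^2+\Ex\|r_2-r_{12}\|^2\le C/N^2 .
\end{equation}
Let $\xi$ be either the $L^2$-valued function $q\mapsto U(\cdot,q)$ or a fixed bounded function.
Put $\eta_i=\xi(q_i)-\ip\xi{r_i}$ and $\eta_2'=\xi(q_2)-\ip\xi{r_{12}}$. These have bounded second
moments, and $\eta_2'$ does not depend on $q_1$. So \eqref{cond} gives
$\Ex(\eta_1,\eta_2')=O(1/N)$ for their scalar product. By \eqref{loo} and Cauchy--Schwarz,
$\Ex(\eta_1,\eta_2)=O(1/N)$ as well. Exchangeability gives
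$\Ex\|\frac1N\sum_i\eta_i\|^2\le C/N$. Using \eqref{loo} once more, we get
\begin{equation}\label{stein}
\Ex\|\phi-Ur\|^2\le\frac CN,\qquad\Ex|\bar\chi-\ip\chi r|^2\le\frac{C_\chi}N
\quad\text{for each bounded }\chi .
\end{equation}
For the energy we use the identity
\[
2u-2E(r)=\frac1N\sum_i(\phi_i-Ur_i)(q_i)+\frac1N\sum_i\ip{U(\cdot,q_i)}{r_i-r}+\ip{\phi-Ur}r .
\]
By \eqref{dom}--\eqref{stein}, the first and third terms have mean square $O(1/N)$, and the second
has mean absolute value $O(1/N)$. Hence $\Ex\min(1,|u-E(r)|^2)\le C/N$. Define
$Tr=\Gamma(Ur,E(r),\ip\psi r-y)$. As $\Gamma$ is bounded and Lipschitz,
\begin{equation}\label{fix}
\Ex\|r-Tr\|^2\le C/N .
\end{equation}

\step{Step 4: Stability.} We claim that there is an $l$ such that for all $N\ge l$ and all $r$ in
the range of $\Gamma$,
\begin{equation}\label{stab}
\max_{j\le l}|\ip{\chi_j}{r-\rho_*}|\le1/l\quad\Longrightarrow\quad\|r-\rho\|\le l\,\|r-Tr\| .
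\end{equation}
Otherwise there is a sequence along which $N\to\infty$, $r\rightharpoonup\rho_*$, $r\neq\rho$ and
$\|r-Tr\|=o(\|r-\rho\|)$. Pass to a subsequence for which the unit vectors
$h_N=(r-\rho)/\|r-\rho\|$ converge weakly to some $h$. By compactness, $Ur$ and $U\rho$ tend to
$U_*\rho_*$, and $Uh_N\to U_*h$, all in $L^2$. Also
$(E(r)-E(\rho))/\|r-\rho\|\to\ip{\rho_*}{U_*h}$.

The corresponding difference quotients of $\omega$ converge in measure, since the cutoffs are
inactive at the limit. They are dominated by $C(1+|Uh_N|)$, so they converge in $L^2$. Since
$T\rho=\rho$, we obtain the strong convergence
\[
h_N=\frac{Tr-T\rho}{\|r-\rho\|}+o(1)\longrightarrow\rho_*g,\qquad g=\ip\Theta{\rho_*}-\Theta,
\]
where, with $\beta=\beta(\rho_*)$,
\[
\Theta=\beta U_*h+\frac{\beta^2}\kappa\ip{\rho_*}{U_*h}\,U_*\rho_*+\ip\psi h\cdot\psi .
\]
Thus $h=\rho_*g$ is a unit vector and $(1+K_{\rho_*}+\Psi_{\rho_*})g=0$. This contradicts Lemma
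\ref{psi} and proves \eqref{stab}.

By Lemma \ref{ld} and the uniqueness of the limiting maximizer, each $\bar\chi_j$, $j\le l$, lies
within $1/(2l)$ of $\ip{\chi_j}{\rho_*}$ except with exponentially small probability. By
\eqref{stein} and Chebyshev's inequality, the premise of \eqref{stab} then fails with probability
$O(1/N)$. As $r$ is bounded, \eqref{fix} yields $\Ex\|r-\rho\|^2\le C/N$. Consequently
\begin{equation}\label{conc}
\Ex\|r_1-\rho\|^2+\Ex\|\phi_1-U\rho\|^2\le C/N .
\end{equation}

\step{Step 5: Uniform integrability.} Let $\Ex_0$ be expectation under $\rho^{\otimes N}$, and put
\[
L_N=e^{-NF(y)}\,w_N\,e^{-N|\bar\psi-y|^2/2}\prod_i\rho(q_i)^{-1}.
\]
Then $\Ex_0L_N=e^{-NF(y)}Z_N(y)$, and $P$ has density $L_N/\Ex_0L_N$ with respect to
$\rho^{\otimes N}$. Write $E=E(\rho)$, $\beta=\beta(\rho)$, and
\[
\widehat U(q,q')=U(q,q')-U\rho(q)-U\rho(q')+2E,\qquad
X_1=\overline{U\rho}-2E,\qquad X_2=Nu[\widehat U].
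\]
The variable $\Delta=(u-E)/(\ve-E)$ satisfies $\kappa N\Delta=\beta((N-1)X_1+X_2-E)$. For
$\Delta\ge1$ we have $L_N=0$. For $\Delta<1$, inserting \eqref{EL} gives the exact formula
\begin{equation}\label{L}
\begin{split}
\ln L_N={}&\ln\frac\beta\kappa+\Delta+\beta(E+X_1-X_2)\\
&+(\kappa N-1)\big[\ln(1-\Delta)+\Delta\big]-\frac N2|\bar\psi-\ip\psi\rho|^2 .
\end{split}
\end{equation}
In particular $\ln L_N\le C+\beta(X_1-X_2)$.

By \eqref{dom}, $\Ex|X_1|\le C$. Next, $\Ex X_2=\frac N2\Ex f(q_1)$ with
$f=\frac1N\sum_{j\ge2}\widehat U(\cdot,q_j)$. This $f$ equals $\phi_1-\frac{N-1}NU\rho$ minus its
$\rho$-mean. So $\ip f\rho=0$, and $\Ex\|f\|^2\le C/N$ by \eqref{conc}. Now \eqref{cond} and
\eqref{conc} give
\[
|\Ex f(q_1)|\le\Ex|\ip f{r_1-\rho}|+C/N\le C/N .
\]
Therefore $\Ex\ln L_N\le C$, that is, $\Ex_0L_N\ln L_N\le C\,\Ex_0L_N$. By Jensen's inequality
$\Ex_0L_N\le e^C$. So $\Ex_0L_N\ln L_N$ is bounded, and the $L_N$ are uniformly integrable.

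\step{Step 6: The limit.} Let $I_1,I_2$ be the first two Wiener--It\^o integrals over
$L^2_0(\rho_*)$, applied to functions after centering in each variable. Thus
$I_2(g\otimes g)=I_1(g)^2-\Var_{\rho_*}g$. Under $\rho^{\otimes N}$,
\[
\big(\sqrt NX_1,\ \sqrt N(\bar\psi-\ip\psi\rho),\ X_2\big)\Longrightarrow
\big(I_1(U_*\rho_*),\ I_1(\psi),\ \tfrac12I_2(U_*)\big).
\]
This is the classical limit theorem for symmetric statistics \cite{DyMa83}, and the dependence on
$N$ is harmless. Indeed, for a fixed kernel that is a finite sum of products of bounded functions,
it follows from Lindeberg's theorem and the law of large numbers. Changing the kernel by $G$
changes $\sqrt NX_1$ and $X_2$ by at most $C\|G\|$ in $L^2(\rho^{\otimes N})$, which gives the
general case.

By \eqref{L}, $\ln L_N$ converges in law to
\[
\ln\frac\beta\kappa+\beta E-\frac{\beta^2}{2\kappa}\Var(U_*\rho_*)-\frac12\tr\Psi-\frac12I_2(K+\Psi),
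\]
with everything evaluated at $\rho_*$. Diagonalizing $K+\Psi$ shows that the exponential of this
variable has mean $A(\rho_*)$. By Step 5, $\Ex_0L_N\to A(\rho_*)$.

Let $L_N'$ be $L_N$ with $q_1,\dots,q_n$ replaced by independent copies. This changes the three
statistics above by $O(N^{-1/2})$ in $L^2$. So $L_N-L_N'\to0$ in probability, and hence in $L^1$.
Since $L_N'$ is independent of $q_1,\dots,q_n$, the $n$-th marginal of $P$ tends to
$\rho_*^{\otimes n}$ in total variation. Uniform integrability also gives $u\to E(\rho_*)$ in
$P$-probability. Finally, the density of $3n$ coordinates of a uniform point on the sphere of radius
$\sqrt{3N\vartheta}$ in $\R^{3N}$ tends in $L^1$ to the centered Gaussian of variance $\vartheta$,
uniformly in $\vartheta>0$ by scaling. Taking $\vartheta=(\ve-u)/\kappa$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Proposition \ref{key} holds for arbitrary sequences $y_N$, so a diagonal argument shows that $A$
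is continuous on $\cM$. Choose measurably a point $\pi(y)\in\cM$ whose image in $Y$ is nearest to
$y$. By Lemma \ref{psi}, $\pi$ is continuous at each point of $Y$. By Proposition \ref{key} and
compactness, for each $\eta>0$ there is a $\delta>0$ such that
\[
\big\|e^{-NF(y)}Z_N(y)\,{}^n\mu_{N,y}-A(\pi(y))f_{\pi(y)}^{\otimes n}\big\|_{TV}\le\eta
\]
whenever $\dist(y,Y)\le\delta$ and $N$ is large.

The remaining $y$ contribute at most $e^{N(\sigma-c)}$ to $\int e^{NF}\dd y$. The same holds for
$\int Z_N(y)\dd y$. To see this, apply Lemma \ref{ld} without penalty to the configurations with
$\dist(\bar\psi,Y)\ge\delta/2$. For the other configurations use the Gaussian factor and
$Z_N\le e^{N\sigma+o(N)}$. On the other hand, \eqref{Fb} gives
\begin{equation}\label{two}
(2\pi/N)^{m/2}\le\int e^{N(F(y)-\sigma)}\dd y\le C .
\end{equation}
Hence \eqref{pin} yields
\begin{equation}\label{red}
Z_N=(1+o(1))\Big(\frac N{2\pi}\Big)^{m/2}\int A(\pi(y))\,e^{NF(y)}\dd y .
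\end{equation}
The entropy bounds follow from \eqref{stirling}, \eqref{two} and \eqref{red}. In the same way, the
identity $Z_N\mu_N=(N/2\pi)^{m/2}\int Z_N(y)\mu_{N,y}\dd y$ gives the assertion on the marginals,
with
\begin{equation}\label{nuN}
\nu_N\ \propto\ \pi_*\big(A(\pi(y))\,e^{NF(y)}\dd y\big).
\end{equation}
Theorem \ref{t1} is proved. \qed

\subsection{Proof of Theorem \ref{t2}}

Hypothesis (A3) enters only through the next proposition. Analytic reductions of this type are
familiar from Simon's work \cite{Sim83}; for the McKean--Vlasov free energy see \cite{CJS25}.

\begin{proposition}\label{an}
Assume also (A3). Then $F$ is real analytic near $Y$, jointly in $y$ and the energy. At
$y=\ip\psi\rho$, $\rho\in\cM$, its Hessian in $y$ is given by
\begin{equation}\label{hess}
-F''(y)=1-B_\rho(1+K_\rho+\Psi_\rho)^{-1}B_\rho^* .
\end{equation}
\end{proposition}

\begin{proof}
The operator $W$ is bounded on $L^\infty$. Hence $V=U1-W1-\int V\dd\lambda$ lies in $L^2$ and is
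bounded below. By (A3),
\begin{equation}\label{ui}
h_j\to0\text{ boundedly and in measure}\quad\Longrightarrow\quad\|Wh_j\|_\infty\to0 .
\end{equation}
Equation \eqref{EL} reads $\rho=\mathcal T(\rho,y,\ve)$, where
\[
\mathcal T=\frac{e^{-\Theta}}{\int e^{-\Theta}\dd\lambda},\qquad
\Theta=\beta(\rho)(V+W\rho)+(\ip\psi\rho-y)\cdot\psi .
\]
Fix $\rho_*\in\cM$ and $y_*=\ip\psi{\rho_*}$. The map $\beta\mapsto e^{-\beta V}\in L^\infty$ is
holomorphic for $\operatorname{Re}\beta>0$. So $\mathcal T$ is analytic from a neighborhood of
$(\rho_*,y_*,\ve)$ in $L^\infty\times\R^m\times\R$ into $L^\infty$.

Its derivative $\mathcal T'$ in $\rho$ at this point is $-\beta\rho_*W$ plus an operator of finite
rank. If $h_j\to0$ weak-$*$ in $L^\infty$, then $Wh_j\to0$ boundedly and pointwise, and
\eqref{ui} gives $\|W(\rho_*Wh_j)\|_\infty\to0$. Thus $(\mathcal T')^2$ is compact, and the Fredholm
alternative holds for $1-\mathcal T'$. If $h=\mathcal T'h$, then $\int h\dd\lambda=0$, so $Wh$ and
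$Uh$ differ by a constant. As in Step 4 we get $h=\rho_*g$ with $g\in L^2_0(\rho_*)$ and
$(1+K+\Psi)g=0$. Hence $h=0$.

The analytic implicit function theorem now gives a locally unique analytic branch $\rho_y$ of fixed
points. As the parameters tend to $(y_*,\ve)$, any maximizers tend to $\rho_*$ boundedly and in
$L^2$, by Lemma \ref{var}(c). By \eqref{ui} and \eqref{EL} they converge in $L^\infty$, so they lie
on the branch. Since $-D(\rho_y)=\ip\Theta{\rho_y}+\ln\int e^{-\Theta}\dd\lambda$, the function
$F(y)=\cS_y(\rho_y)$ is analytic.

From $F(y')\ge\cS_{y'}(\rho_y)$, with equality at $y'=y$, we get $\nabla F(y)=\ip\psi{\rho_y}-y$.
Differentiating \eqref{EL} at $y_*$ in a direction $\xi$ gives
\begin{equation}\label{dr}
\partial_\xi\rho_y=\rho_*(1+K+\Psi)^{-1}B^*\xi ,
\end{equation}
and \eqref{hess} follows.
\end{proof}

We use the following consequence of resolution of singularities \cite[Ch.~7]{AGV88}; see also
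\cite{Wat09,Lin17}. Let $f\ge0$ be real analytic and not identically zero near a zero in $\R^m$,
which need not be isolated. For smooth $\varphi$ supported in a sufficiently small neighborhood of
that zero, $\int\varphi e^{-Nf}\dd y$ has an asymptotic expansion in terms
$N^{-\alpha}(\ln N)^b$. Here $0\le b<m$ is an integer, and $\alpha$ runs through finitely many
arithmetic progressions of positive rationals that do not depend on $\varphi$.

Apply this to $f=\sigma-F$. It cannot vanish identically near a point of $Y$, for then the interior
of the compact set $Y$ would be both open and closed. By a partition of unity,
$\int\varphi e^{-Nf}\dd y$ has such an expansion for every bounded smooth $\varphi$. For $\varphi=1$
the expansion is nonzero, and its leading term $N^{-\alpha}(\ln N)^b$ has $\alpha\le m/2$, both by
\eqref{two}. No other $\varphi$ produces a larger term, since
$|\int\varphi e^{-Nf}|\le\|\varphi\|_\infty\int e^{-Nf}$. It follows that the positive measures
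\[
N^\alpha(\ln N)^{-b}\,e^{N(F(y)-\sigma)}\dd y
\]
converge weakly to a nonzero finite measure on $Y$. Transport this measure to $\cM$ and call it
$\varpi$. Now \eqref{stirling} and \eqref{red} give \eqref{main}, and \eqref{nuN} gives
$\nu_N\to\nu$ weakly, with
\begin{equation}\label{nu}
a=\frac m2-\alpha,\qquad e^c=\frac{\sqrt\kappa}{(2\pi)^{1+m/2}}\int A\dd\varpi,\qquad
\nu=\frac{A\,\varpi}{\int A\dd\varpi}.
\end{equation}
The map $\rho\mapsto f_\rho^{\otimes n}$ is continuous from the compact set $\cM$ into $L^1$, so the
mixtures converge in total variation. Theorem \ref{t2} is proved. \qed

\subsection{Proof of Theorem \ref{t3}}

Fix $\rho\in\cM$. Write $\sH=1+K_\rho$, and let $\Pi$ be the orthogonal projection onto $\ker\sH$,
which has dimension $d_\rho$. For $t\ge0$ put $Q_t=1-B(\sH+t\Pi+\Psi)^{-1}B^*$, so that
$Q_0=-F''$. We have $(\sH+\Psi)^{-1}B^*Bg=g$ exactly when $\sH g=0$. Hence $B$ maps $\ker\sH$
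bijectively onto $\ker Q_0$. Let $J$ be the Jacobian of this map.

The map $\cM\to Y$ has the smooth left inverse $y\mapsto\rho_y$, so it is an embedding. The tangent
space of $Y$ lies in $\ker Q_0$, and equals it by the hypothesis on dimensions. Thus $F$ is
nondegenerate in the directions normal to $Y$. By \eqref{dr}, the tangent space of $\cM$ is
$\rho\ker\sH$. Euclidean volume on $Y$ therefore corresponds to $J\,\mathrm{vol}$. Writing $\det'$
for the product of the nonzero eigenvalues, Laplace's method gives $\alpha=(m-d)/2$, $b=0$, and
\[
\varpi=(2\pi)^{(m-d)/2}({\det}'Q_0)^{-1/2}J\,\mathrm{vol}\quad\text{on }\cM_d .
\]

It remains to eliminate $\psi$. Since $\Psi=B^*B$ has finite rank,
\[
e^{\tr\Psi}\dt(\sH+t\Pi+\Psi)\det Q_t=\dt(\sH+t\Pi)=(te^{1-t})^{d_\rho}\dtp\sH .
\]
For $g\in\ker\sH$ we have $Bg\cdot Q_tBg=t\|g\|^2_{L^2(\rho)}+O(t^2)$. So
$\det Q_t\sim t^{d_\rho}J^{-2}\det'Q_0$ as $t\downarrow0$, and
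\[
e^{\tr\Psi}\dt(\sH+\Psi)\,J^{-2}{\det}'Q_0=e^{d_\rho}\dtp\sH .
\]
Therefore $A\varpi=\kappa^{-1}(2\pi)^{(m-d)/2}e^{-d/2}A_0\,\mathrm{vol}$ on $\cM_d$. Inserting this
into \eqref{nu} proves Theorem \ref{t3}. \qed

\section{Two spin-offs}

\subsection{Repulsive Coulomb systems}

\begin{corollary}
Assume (A1)--(A3), and let $\ip h{Uh}\ge0$ whenever $\int h\dd\lambda=0$, as for Coulomb repulsion in
an external potential. Then for each $\ve>\ve_g$ the maximizer $\rho$ is unique,
${}^n\mu_N\to f_\rho^{\otimes n}$ in total variation, and
\[
S_N=-N\ln N+Ns(\ve)-2\ln N+\ln\frac{A_0(\rho)}{\pi\sqrt6}+o(1).
\]
\end{corollary}

Indeed, $\cS$ is then strictly concave on the bounded densities with $E<\ve$, and $K_\rho\ge0$. So
Theorem \ref{t3} applies with $d=0$.

\subsection{Phase transitions are isolated}

\begin{corollary}
Under (A1)--(A3), $s$ is real analytic on $(\ve_g,\infty)$ outside a locally finite set. On either
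side of each exceptional energy it is a convergent series in a fractional power of the distance to
that energy.
\end{corollary}

\begin{proof}
Fix $\ve$ and the associated $\psi$. For energies near $\ve$, Lemma \ref{var}(c) and Proposition
\ref{an} express $\sigma$ as the maximum of a jointly analytic function over a fixed finite union of
closed balls around points of $Y$. So $\sigma$ is continuous and subanalytic. A continuous
subanalytic function of one variable has a convergent Puiseux expansion on each side of every point
\cite{BiMi88}.
\end{proof}

\section{Remaining questions}

Our use of compactness gives no rate for the $o(1)$ in \eqref{main}, and no uniformity as $\ve$
approaches a phase transition. We have not determined which pairs $(a,b)$ occur. Unbounded domains
are not treated. The proof also uses the kinetic energy, through the weight $w_N$, so it does not
apply to point vortices.

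\appendix
\section{Proof of Theorem \ref{t4}(i)}

We write $q=(q^1,q^2,q^3)\in(0,1)^3$. The kernels built in both appendices are bounded below, have
bounded sections, and are continuous off a closed null set containing the boundary. On that set we
give them the value of their essential infimum, and outside $\overline\Lambda^2$ the value $\infty$.
Then (H1)--(H5) hold. Adding a constant to $U$ and half of it to $\ve$ affects neither argument, so
we can also arrange $U\ge0$.

The plan is to build a rotation invariant system whose circle of maximizers is not analytic. A
rank one perturbation then leaves two maximizers, each degenerate to infinite order.

\step{A circle of critical points.} Put $\theta=2\pi q^1$ and $k'=\max(1,\lfloor k/2\rfloor)$. Let
$\eta>0$ be small. Cut $\Lambda$ along $q^2$ into slabs $\Lambda_1,\Lambda_2,\dots$, accumulating at
one face, with volumes satisfying $\lambda_k=\eta k^{-2}\lambda_{k'}$ for $k\ge2$. Then
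$\lambda_1\to1$ as $\eta\to0$, and $\lambda_k\ge\exp(-C_\eta\ln^2(k+1))$. In this appendix $I_0,I_1$
denote the modified Bessel functions. Choose $h>0$ with $hI_1(h)/I_0(h)=3$, and define the density
\[
\rho_0\propto\exp\Big(h\cos\theta+\sum_{k\ge2}1_{\Lambda_k}\cos k\theta\Big).
\]
Let $\rho_x$ be its translate by $x$ in $\theta$, and let $a_{k,l}$ be the mean of
$\rho_0\cos k\theta$ over $\Lambda_l$. All terms of the exponential series have nonnegative Fourier
coefficients. The frequencies $2l$ and $2l+1$ occur in $\cos^2l\theta$ and
$\cos\theta\cos^2l\theta$. Hence $0\le a_{k,l}\le C$ and $a_{k,k'}\ge c$ for all $k\ge0$, uniformly
in $\eta$. Define $\ell_k=1_{\Lambda_{k'}}/(\lambda_{k'}a_{k,k'})$ for $k\ge0$, and
\[
M_k=1_{\Lambda_k}\otimes\ell_k+\ell_k\otimes1_{\Lambda_k}-\lambda_ka_{k,k}\,\ell_k\otimes\ell_k
\qquad(k\ge2).
\]
The kernel $M_k\cos k(\theta-\theta')$ maps $\rho_0$ to $1_{\Lambda_k}\cos k\theta$. Put
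\[
G=\sum_{k\ge2}\big(|M_k|-M_k\cos k(\theta-\theta')\big)\ge0,\qquad
V_0(q)=\sum_{k\ge2}\int|M_k(q,\cdot)|\,\rho_0\dd\lambda .
\]
We have $\|M_k\|^2\le C\lambda_k/\lambda_{k'}=C\eta k^{-2}$ and $\|M_k(q,\cdot)\|_{L^1}\le C$. For
each $q$, at most three sections $M_k(q,\cdot)$ are nonzero. Hence
\[
\|G\|+\|V_0\|\le C\sqrt\eta,\qquad\sup_q\|G(q,\cdot)\|_{L^1}+\|V_0\|_\infty\le C .
\]
With $\beta_0=h/\ip{\cos\theta}{\rho_0}$, set
\[
U^0=-\cos(\theta-\theta')+\beta_0^{-1}\big(G-V_0(q)-V_0(q')\big),\qquad
\ve=E^0(\rho_0)+\kappa/\beta_0 ,
\]
where $E^0$ and $\cS^0$ refer to $U^0$. This kernel is rotation invariant and bounded below
uniformly in $\eta$. By construction $\ln\rho_0+\beta_0U^0\rho_0$ is constant, so $\rho_0$ is a
critical point of $\cS^0$. As $\eta\to0$ we have $\ip{\cos\theta}{\rho_0}\to3/h$, and therefore
$\ve\to0$.

\step{The reduced functional.} Our kernel will be $U=U^0+v\otimes v$. Here $\|v\|_\infty\le1$, and
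$g(x)=\ip v{\rho_x}$ is small and vanishes exactly at $x=0$ and $x=\pi$ modulo $2\pi$.

Consider $\rho_0$, the maximizers of $\cS^0$ and of $\cS$, and the maximizers of $\cS_y$ for $y$
close to $Y$. By \eqref{Fb}, the last of these have $\cS(\rho)\ge\sigma-1$ and $\|\ell\|_\infty\le1$.
So Lemma \ref{var}(b) gives an $L$, independent of $\eta$, $v$ and $\psi$, such that all these
densities satisfy $\rho\le L$ and $\ve-E^0(\rho)\ge1/L$. For small $\eta$, each of them can
therefore be rotated into the convex set of densities with
\[
\rho\le L,\qquad\ip{\sin\theta}\rho=0,\qquad\sm:=\ip{\cos\theta}\rho\ge L^{-1/2}.
\]
On this set the second derivative of $\kappa\ln(\ve-E^0)$, as a form on $L^2$, differs from that of
the concave function $\kappa\ln(\sm^2/2)$ by $o(1)$ as $\eta\to0$. The second derivative of $D$ is
at least $1/L$. Fixing $\eta$ small, we get $\cS^0(\rho)\le\cS^0(\rho_0)-\|\rho-\rho_0\|^2/(4L)$
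there. It follows that $\sigma=\cS^0(\rho_0)$, and that each of our maximizers satisfies, for some
$x$,
\begin{equation}\label{growth}
\sigma-\cS(\rho)\ge c\|\rho-\rho_x\|_{L^1}^2+c\ip v\rho^2 .
\end{equation}
Thus $\cM=\{\rho_0,\rho_\pi\}$.

Put $y_x=\ip\psi{\rho_x}$ and $\Phi(x,y)=|y-y_x|^2+g(x)^2$. From \eqref{growth}, and by testing
$\cS_y$ with $\rho_x$, we find for $y$ near $Y$ that
\[
c\min_x\Phi(x,y)\le\sigma-F(y)\le C\min_x\Phi(x,y).
\]
Since $\sum k\lambda_k<\infty$, both $g$ and $x\mapsto y_x$ are Lipschitz. Including $\cos\theta$
and $\sin\theta$ in $\psi$ makes $x\mapsto y_x$ bi-Lipschitz. Consequently
\[
c\sqrt N\int e^{-CN\Phi(x,y)}\dd x\le e^{N(F(y)-\sigma)}\le C\sqrt N\int e^{-cN\Phi(x,y)}\dd x .
\]
For the left inequality use $2\Phi\ge\min_x\Phi+|y-y_x|^2$. For the right one it suffices to
integrate over an interval of length $N^{-1/2}$ around the minimizing $x$. Now integrate over a
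small ball $O$ around $y_{x_0}$, where $x_0\in\{0,\pi\}$. For some $\delta>0$ we obtain
\begin{equation}\label{mass}
c\int_{|x-x_0|<\delta}e^{-CNg^2}\dd x\le N^{(m-1)/2}\int_Oe^{N(F-\sigma)}\dd y
\le C\int_{|x-x_0|<1}e^{-cNg^2}\dd x .
\end{equation}

\step{The choice of $g$.} Let $\varphi(t)=\exp(-\frac1{t-1/2}-\frac1{2-t})$ on $(\frac12,2)$, and
$\varphi=0$ elsewhere. Then $\|\varphi^{(r)}\|_\infty\le C^{r+1}r!^2$. Choose nondecreasing
sequences $\alpha_j,\alpha_j'\ge2^j$ such that each of the inequalities
$\alpha_j\ge2\alpha'_{2j}$ and $\alpha_j'\ge2\alpha_{2j}$ holds infinitely often. For instance, let
$\log_2\alpha_j$ and $\log_2\alpha_j'$ be the least numbers $\ge j$ of the forms $16^i$ and
$4\cdot16^i$, $i\ge0$. For $|x|\le\pi$ and a small $\eta'>0$ put
\[
g(x)=\eta'\sum_{j\ge0}\Big(e^{-\alpha_j}\varphi(2^j|x|)+e^{-\alpha_j'}\varphi\big(2^j(\pi-|x|)\big)\Big).
\]
This even periodic function vanishes exactly at $0$ and $\pi$. At most four terms overlap, and
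$e^{-2^j}2^{jr}\le r!$. So $\|g^{(r)}\|_\infty\le\eta'C^{r+1}r!^3$, and $g=\sum_{k\ge0}g_k\cos kx$
with $|g_k|\le C\eta'e^{-ck^{1/3}}$. By the lower bound on $\lambda_k$, the function
$v=\sum_kg_k\ell_k\cos k\theta$ has $\|v\|_\infty\le1$ for small $\eta'$. It satisfies
$\ip v{\rho_x}=g(x)$, as required.

Take a large $j$ with $\alpha_j\ge2\alpha'_{2j}$, and $N=\lceil e^{2\alpha_j}\rceil$. Then
$Ng^2\le C$ for $|x|\le2^{-j}$, whereas $Ng^2\ge c\sqrt N$ for $2^{-2j}\le|x-\pi|\le1$. The middle
term of \eqref{mass} is thus at least $c2^{-j}$ for $x_0=0$ and at most $C2^{-2j}$ for $x_0=\pi$.
By Theorem \ref{t1} and \eqref{nuN}, ${}^1\mu_N\to f_{\rho_0}$ along these $N$. Exchanging the two
sequences gives a subsequence with limit $f_{\rho_\pi}\ne f_{\rho_0}$. \qed

\step{Remark: the term $\ln\ln N$.} Let $\theta_i=2\pi q^i$, $\ve=0$,
$U^0=-\cos(\theta_1-\theta_1')-\cos(\theta_2-\theta_2')$ and $v=\sin\theta_1\sin\theta_2$. With
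$t_i=|\ip{e^{\mathrm i\theta_i}}\rho|^2$ we have
\[
\cS^0(\rho)=\kappa\ln\frac{t_1+t_2}2-\mathcal I(\sqrt{t_1})-\mathcal I(\sqrt{t_2})
-\int\rho\ln\frac\rho{\tilde\rho}\dd\lambda .
\]
Here $\mathcal I$ is the Legendre transform of $\ln I_0$, and $\tilde\rho$ is the density
proportional to $\exp\sum_ih_i\cos(\theta_i-x_i)$ with the same moments
$\ip{e^{\mathrm i\theta_i}}\rho$. The function $t\mapsto\mathcal I(\sqrt t)$ has positive second
derivative on $(0,1)$, because $hI_0(h)/I_1(h)$ has positive derivative for $h>0$. So there is a
unique, nondegenerate maximum in $(t_1,t_2)$, with $t_1=t_2\in(0,1)$. The maximizers $\rho_x$ of
$\cS^0$ form a two-dimensional torus, and Pinsker's inequality gives \eqref{growth} for
$U=U^0+v\otimes v$. Now $g$ is a multiple of $\sin x_1\sin x_2$. Repeating the derivation of
\eqref{mass} with two angles and using \eqref{red}, we get
\[
Z_Ne^{-N\sigma}\asymp N\int e^{-N\sin^2x_1\sin^2x_2}\dd x\asymp N^{1/2}\ln N .
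\]
Thus $a=1/2$ and $b=1$ for this smooth kernel.

\section{Proof of Theorem \ref{t4}(ii)}

Let $\varsigma=\operatorname{sign}(q^1-\frac12)$, $U^0=-\varsigma\otimes\varsigma$ and $\ve=0$. At given
$\sm=\ip\varsigma\rho$ the best density is $1+\sm\varsigma$, and
$\kappa\ln(\sm^2/2)-D(1+\sm\varsigma)$ is strictly concave for $0<\sm<1$. So there are exactly two
maximizers $\rho_\pm=1\pm\sm_*\varsigma$. At both, the form \eqref{K} equals
$\beta\ip\varsigma{\rho g}^2\ge0$.

For $j\ge1$ let $\Lambda_j=\{\varsigma=(-1)^j,\ 2^{-j}<q^3<2^{1-j}\}$. We choose integers
$N_1<N_2<\cdots$ inductively. Divide the range of $q^2$ into $N_j^2$ equal intervals. Let
$G_j(q,q')$ equal $N_j^2$ if the second coordinates of $q$ and $q'$ lie in the same interval, and
$0$ otherwise. Put
\[
U^j=U^{j-1}+c_j(G_j-1)1_{\Lambda_j\times\Lambda_j},\qquad c_j=\frac{\ln^2N_j}{N_j},\qquad
U=\lim_jU^j .
\]
The sections of the $j$-th added term have $L^p$ norm at most $2c_jN_j^{2-2/p}$, which is bounded in
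$j$ for $1\le p<2$. As the $\Lambda_j$ are disjoint, $U$ has the stated integrability. The added
terms are positive semi-definite and annihilate $\rho_\pm$. So all the $U^j$, and $U$, have the same
$\sigma$ and the same maximizers. Theorem \ref{t3} applies to the bounded kernel $U^{j-1}$ with
$d=0$. For this kernel each of the two phases therefore contributes an amount of order
$e^{N\sigma}$ to $Z_N$.

Fix $U^{j-1}$, with weight $w_N$, and let $N=N_j$ be large. Set
\[
w_N'=\big(\ve-u[U^{j-1}]+c_j\,u[1_{\Lambda_j\times\Lambda_j}]\big)_+^{\kappa N-1}.
\]
This function does not depend on the second coordinates of the particles in $\Lambda_j$. With
probability at least $1/2$ those coordinates fall into distinct intervals. After integrating them
out, the weight of $U^j$ thus lies between $w_N'/2$ and $w_N'$.

Apply the large deviation principle quoted before Lemma \ref{ld} to
$(u[U^{j-1}],\bar\varsigma,\overline{1_{\Lambda_j}})$. Since $c_j\to0$ as $N\to\infty$, the
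configurations for which this vector is not within $\delta$ of its value at $\rho_+$ or $\rho_-$
contribute at most $e^{N(\sigma-c)}$ to the integrals of both $w_N$ and $w_N'$. Within $\delta$ of the
value at $\rho_\pm$,
\[
\ln\frac{w_N'}{w_N}=\Big(\frac\beta2\ip{1_{\Lambda_j}}{\rho_\pm}^2+O(\delta)+o(1)\Big)\ln^2N .
\]
The leading coefficient is positive, and it is strictly larger for the phase of sign $(-1)^j$. Take
$\delta$ small and then $N_j$ large. The ensemble of $U^j$ with $N=N_j$ then satisfies
\[
\ln Z_N>N\sigma+j\ln N,\qquad(-1)^j\int\varsigma\dd\,{}^1\mu_N>\sm_*/2 .
\]
Outside a set of measure at most $\sum_{i>j}N_i^{-2}$ we have $|U-U^j|\le\sup_{i>j}c_i$. All the kernels
share a lower bound, so the weights at $N=N_j$ are uniformly bounded. Hence both strict
inequalities persist for $U$ if $N_{j+1}$ is large enough. Together with \eqref{stirling}, they
prove Theorem \ref{t4}(ii). \qed

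\end{document}
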